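# A short proof of the stability of the essential spectrum for indefinite Sturm–Liouville operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt, Schmitz, Teschl and Trunk proved that two singular indefinite Sturm–Liouville operators with asymptotically equal coefficients have nonempty resolvent sets and the same essential spectrum, which is real. We give a short proof under the same hypotheses. One integration by parts shows that, modulo compact operators, the two associated definite operators have the same resolvent, and that this resolvent commutes with the sign of the weight. The rest is elementary Hilbert space theory. We use no oscillation theory, no decoupling of the operators, and no spectral theory in Krein spaces.

## 1. Introduction

### The theorem

Let $-\infty\le a<b\le\infty$. For $j=0,1$, let $p_j,q_j,r_j$ be real functions with $1/p_j,q_j,r_j\in L^1_{\rm loc}(a,b)$, $p_j>0$ and $r_j\ne0$. Pointwise conditions on coefficients are understood almost everywhere. Put

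$$
w_j=|r_j|,\qquad J_j=\operatorname{sgn}r_j,\qquad H_j=L^2((a,b);w_j),\qquad 
\tau_ju=\frac{-(p_ju')'+q_ju}{w_j}.
$$

Let $L_j$ be the maximal operator of $\tau_j$. Its domain consists of all $u\in H_j$ such that $u$ and $p_ju'$ are locally absolutely continuous and $\tau_ju\in H_j$. The indefinite Sturm–Liouville operator is

$$
K_j=J_jL_j=\frac1{r_j}\Big(-\frac{d}{dx}p_j\frac d{dx}+q_j\Big).
$$

The space $H_j$ with the form $(J_j\,\cdot,\cdot)$ is the Krein space $L^2((a,b);r_j)$. The adjoint of an operator $T$ in this space is $J_jT^*J_j$.

As in [1], a *discrete eigenvalue* is an isolated spectral point whose Riesz projection has finite rank. The essential spectrum $\sigma_{\rm ess}$ is the spectrum with the discrete eigenvalues removed.

**Theorem** ([1, Theorem 2.5]). *Assume that*

- **(H1)** *$r_0$ and $r_1$ are negative near $a$ and positive near $b$;*
- **(H2)** *$\tau_0$ is in the limit point case at $a$ and at $b$;*
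- **(H3)** *$q_0/r_0$ is bounded near $a$ and near $b$;*
- **(H4)** *$r_1/r_0\to1$, $\ p_1/p_0\to1$ and $(q_1-q_0)/r_0\to0$ at $a$ and at $b$.*

*Then each $K_j$ is self-adjoint in the Krein space $L^2((a,b);r_j)$, each resolvent set $\rho(K_j)$ is nonempty, and*

$$
\sigma_{\rm ess}(K_0)=\sigma_{\rm ess}(K_1)\subset\mathbb R .
$$

### Previous work

The proof in [1] is the only one I know in this generality. It splits each operator into three by imposing Dirichlet conditions, and then invokes three substantial results.

1. The outer pieces are compared by [2, Theorem 3.2]. That theorem rests on the relative oscillation theory of Krüger and Teschl [10], extended to different weights.
2. The middle piece is treated by the Krein space theory of Ćurgus and Langer [4] for operators with finitely many negative squares.
3. Nonemptiness of the resolvent sets is taken from Behrndt and Philipp [3, Theorem 4.5]. For a single sign change, see also Karabash [9, §3.3].

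The related stability results in Schmitz's thesis [12] are also based on relative oscillation theory.

Teschl, Wang, Xie and Zhou [13, §3] recently proved a stability theorem by generalized norm resolvent convergence, allowing a weaker kind of decay of $q_1-q_0$. Their theorem concerns positive weights on $\mathbb R$. It assumes $p_j,w_j\ge\delta>0$, with $q_j$ bounded below and uniformly locally integrable. It therefore does not give item 1 in general, and it does not address items 2 and 3.

### What is new

The proof below replaces all three results, and the splitting, by two statements.

- **Proposition 1** is abstract. If $L$ is self-adjoint and bounded below, and its resolvent commutes with a symmetry $J$ modulo compact operators, then $JL$ has real essential spectrum and bounded nonreal spectrum. I have not found this statement in the literature.
- **Lemma 3** is a single compactness lemma. It gives both this commutation property and the comparison of $K_0$ with $K_1$.

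Two further conclusions come at no extra cost. The nonreal spectrum of $K_j$ is bounded, which [1, Theorem 3.1] obtains through local definitizability. Also, the resolvents of $K_0$ and $K_1$ are unitarily equivalent modulo compact operators (§5).

Several ingredients are known ideas. The transfer of the limit point property at the start of §3 follows [2]. Lemma 2(a),(b) is a form of the classical strong limit point and Dirichlet properties; compare Kalf [8] and Everitt [5]. Comparing divergence form operators through compact resolvent differences is a familiar method; see Ouhabaz and Stollmann [11] and Georgescu and Golénia [6]. No result from these papers is assumed.

### Textbook facts used

**(W) Weyl's theory for positive weights** [14, 15]. An endpoint is in the limit point case if and only if some solution of $\tau u=0$ is not in $L^2(w)$ near it. This property is unchanged if a function bounded near that endpoint is added to $q/w$ [15, Corollary 7.4.1]. If both endpoints are in the limit point case, the maximal operator is self-adjoint.

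**(F) Fredholm theory** [7, Chapters XI and XVII]. A bounded operator is Fredholm if and only if it is invertible modulo compact operators. For a closed operator $T$, the set $\Phi(T)=\{\lambda:T-\lambda\text{ is Fredholm}\}$ is open and contains $\rho(T)$ and all discrete eigenvalues. In any component of $\Phi(T)$ that meets $\rho(T)$, every spectral point is a discrete eigenvalue.

We write $A\equiv B$ if $A-B$ is compact, and $\rightharpoonup$ for weak convergence.

## 2. An abstract proposition

**Proposition 1.** *Let $L$ be self-adjoint in a Hilbert space, with $L+c\ge1$ for some real $c$, and put $R=(L+c)^{-1}$. Let $J=J^*=J^{-1}$ satisfy $JR\equiv RJ$. Put*

$$
K=JL,\qquad F(\lambda)=I-cR-\lambda JR .
$$

*Then every nonreal $\lambda$ of sufficiently large modulus lies in $\rho(K)$, and*

$$
\sigma_{\rm ess}(K)=\{\lambda\in\mathbb C: F(\lambda)\text{ is not Fredholm}\}\subset\mathbb R. \tag{1}
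$$

*Proof.* We have $(K-\lambda)R=JF(\lambda)$, and $R$ is a bijection onto $\operatorname{dom}K$. So $K-\lambda$ is Fredholm if and only if $F(\lambda)$ is.

*Step 1: nonreal points lie in $\Phi(K)$.* Since $JR\equiv RJ$ and $J^2=I$,

$$
F(\pm\lambda)F(\mp\lambda)\equiv(I-cR)^2-\lambda^2R^2=(L-\lambda)R\,(L+\lambda)R .
$$

For nonreal $\lambda$ the right side is invertible, so $F(\lambda)$ is Fredholm.

*Step 2: the nonreal eigenvalues form a bounded set.* Suppose instead that $Lu_n=\lambda_nJu_n$ with $\|u_n\|=1$, $\lambda_n\notin\mathbb R$ and $|\lambda_n|\to\infty$. Both inner products in $(Lu_n,u_n)=\lambda_n(Ju_n,u_n)$ are real, so $(Lu_n,u_n)=0$. Moreover,

$$
RJu_n=\lambda_n^{-1}(I-cR)u_n\to0 .
$$

Since $(RJ)^*=JR$ has dense range, it follows that $u_n\rightharpoonup0$. Compactness of $JR-RJ$ then gives $JRu_n\to0$, that is, $Ru_n\to0$. By the Cauchy–Schwarz inequality,

$$
1=\big((L+c)^{1/2}u_n,R^{1/2}u_n\big)^2\le\big((L+c)u_n,u_n\big)\,(Ru_n,u_n)=c\,(Ru_n,u_n)\to0,
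$$

a contradiction.

*Step 3: conclusion.* Let $\lambda$ be nonreal with $|\lambda|$ large. By Step 2, both $K-\lambda$ and its adjoint $J(K-\bar\lambda)J$ are injective. By Step 1, $K-\lambda$ has closed range. Hence $\lambda\in\rho(K)$.

The open set $\Phi(K)$ contains $\mathbb C\setminus\mathbb R$. Each of its components therefore contains the upper or the lower half-plane, and so meets $\rho(K)$. Now (F) gives (1). ∎

## 3. Estimates for one operator

By (H3) and (H4), both $q_0/w_0$ and $q_1/w_1$ are bounded near the endpoints. Fix $x_0\in(a,b)$. The solutions of $(p_ju')'=0$ are spanned by $1$ and $P_j(x)=\int_{x_0}^x1/p_j$. So by (W), $\tau_j$ is in the limit point case at $b$ if and only if

$$
\int_{x_0}^b(1+P_j^2)\,w_j=\infty. \tag{2}
$$

For $x_0$ close to $b$, the integrands for $j=0$ and $j=1$ are comparable by (H4). The same argument applies at $a$. Hence $\tau_1$ is also in the limit point case at both endpoints, and both $L_0$ and $L_1$ are self-adjoint.

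In the next lemma $j$ is fixed and omitted.

**Lemma 2.**

**(a)** *Let $u\in\operatorname{dom}L$, and let $v$ be continuous and in $L^2(w)$ near $b$. Then $\liminf_{x\to b}|(pu')(x)\,v(x)|=0$. The same holds at $a$.*

**(b)** *For every sufficiently large $c$,*

$$
\tfrac12\int_a^b p|u'|^2+\|u\|^2\le\big((L+c)u,u\big)\qquad\text{for all }u\in\operatorname{dom}L .
$$

*In particular $L+c\ge1$, and $u=(L+c)^{-1}f$ satisfies*

$$
\|u\|\le\|f\|,\qquad \int_a^b p|u'|^2\le2\|f\|^2. \tag{3}
$$

**(c)** *For such $c$, let $f_n\rightharpoonup0$ in $H$ and $u_n=(L+c)^{-1}f_n$. Then $u_n$ and $pu_n'$ tend to $0$ pointwise and are uniformly bounded on each compact subinterval.*

*Proof.* (a) Put $y=pu'$, and suppose that $|yv|\ge\delta>0$ on some $[s,b)$. Near $b$, the function $y'/w=(q/w)u-Lu$ lies in $L^2(w)$. Hence $|y'/y|\le|y'v|/\delta$ is integrable on $(s,b)$, and

$$
y(x)=y(s)\exp\int_s^x y'/y
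$$

has a finite nonzero limit at $b$. Rescale $u$ so that this limit is $1$. Then, near $b$, the function $|v|$ is bounded away from zero and $\operatorname{Re}u'\ge1/(2p)$. The first fact gives $1\in L^2(w)$ near $b$. The second gives $0\le P\le2|u|+\text{const}$, so also $P\in L^2(w)$ near $b$. This contradicts (2). The endpoint $a$ follows by reflection.

(b) Integrate $w\,(Lu)\bar u$ by parts over $[s,t]$. Let $s\to a$ and $t\to b$ along sequences on which $pu'\bar u\to0$; these exist by (a). Since $q|u|^2$ is integrable, we obtain $\int p|u'|^2<\infty$ and

$$
(Lu,u)=\int_a^b\big(p|u'|^2+q|u|^2\big). \tag{4}
$$

On a compact interval $\Delta\subset(a,b)$ we have $\max_\Delta|u|\le\min_\Delta|u|+\int_\Delta|u'|$, and hence

$$
\max_\Delta|u|^2\le2\,\frac{\int_\Delta w|u|^2}{\int_\Delta w}+2\int_\Delta\frac1p\,\int_\Delta p|u'|^2. \tag{5}
$$

Choose a compact interval outside which $q/w$ is bounded. Divide it into finitely many intervals $\Delta$ with $\int_\Delta|q|\cdot\int_\Delta1/p\le\frac14$. Multiplying (5) by $\int_\Delta|q|$ and summing, we get

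$$
\int_a^b|q||u|^2\le\tfrac12\int_a^bp|u'|^2+C\|u\|^2
$$

with $C$ independent of $u$. By (4), any $c\ge C+1$ works.

(c) Let $u=(L+c)^{-1}f$. By (3) and (5), $\max_\Delta|u|\le C_\Delta\|f\|$. Since $(pu')'=(q+cw)u-wf$, we likewise have

$$
\max_\Delta|pu'|\le\Big(\frac{\int_\Delta p|u'|^2}{\int_\Delta1/p}\Big)^{1/2}+\int_\Delta\big|(q+cw)u-wf\big|\le C'_\Delta\|f\| .
$$

Thus $f\mapsto u(x)$ and $f\mapsto(pu')(x)$ are bounded linear functionals, uniformly for $x\in\Delta$. This gives (c). ∎

## 4. The compactness lemma and the proof of the theorem

Fix a $c$ for which Lemma 2(b) holds for both operators. Put $R_j=(L_j+c)^{-1}$ and $Q_j=q_j+cw_j$.

**Lemma 3.** *Let $i,j\in\{0,1\}$, possibly equal. Let $U:H_i\to H_j$ be the unitary operator of multiplication by $\sqrt{w_i/w_j}$. Let $\varphi,\psi$ be bounded real measurable functions that are equal and constant near each endpoint. Then*

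$$
R_j\,\varphi\,U\equiv U\psi\,R_i .
$$

*Proof.* Let $T=R_j\varphi U-U\psi R_i$, and let $f_n\rightharpoonup0$ in $H_i$. We must show that $g_n=Tf_n$ tends to $0$ in norm. We know that $g_n\rightharpoonup0$, so Lemma 2(c) applies to both $u_n=R_if_n$ and $v_n=R_jg_n$. Put $m=\sqrt{w_iw_j}$. Since $R_j$ is self-adjoint,

$$
\|g_n\|^2=(Tf_n,g_n)=\int_a^b m\,\big(\varphi f_n\bar v_n-\psi u_n\bar g_n\big). \tag{6}
$$

*Compact intervals.* For a compact interval $\Delta$, Lemma 2(c) and dominated convergence give

$$
\int_\Delta m|f_nv_n|\le\|f_n\|\Big(\int_\Delta w_i|v_n|^2\Big)^{1/2}\to0 .
$$

In the same way, $\int_\Delta m|u_ng_n|\to0$. So the contribution of $\Delta$ to (6) tends to $0$.

*The ends.* Let $\varepsilon>0$. By (H4), we can choose $s$ so that on $(s,b)$ the function $\varphi=\psi$ is constant and

$$
|w_i-w_j|\le\varepsilon m,\qquad |Q_i-Q_j|\le\varepsilon m,\qquad |p_i-p_j|\le\varepsilon\sqrt{p_ip_j}. \tag{7}
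$$

In particular, $w_i$ is comparable to $w_j$ there, and $p_i$ to $p_j$.

Multiply $w_if_n=-(p_iu_n')'+Q_iu_n$ by $\bar v_n$, and multiply $w_j\bar g_n=-(p_j\bar v_n')'+Q_j\bar v_n$ by $u_n$. Integrate each identity by parts over $(s,b)$. All integrals converge absolutely, by (3), the comparability of the coefficients, and the boundedness of $Q_i/w_i$ and $Q_j/w_j$ near $b$. So each boundary term has a limit at $b$, and this limit is $0$ by Lemma 2(a). Subtracting the two identities gives

$$
\begin{aligned}
\int_s^b\big(w_if_n\bar v_n-w_ju_n\bar g_n\big)
={}&\big(p_iu_n'\,\bar v_n-u_n\,p_j\bar v_n'\big)(s)\\
&+\int_s^b\big((p_i-p_j)u_n'\bar v_n'+(Q_i-Q_j)u_n\bar v_n\big).
\end{aligned}
$$

The term at $s$ tends to $0$ by Lemma 2(c). By (7), (3) and the Cauchy–Schwarz inequality, the last integral has modulus at most $3\varepsilon\|f_n\|\|g_n\|$. Since $m$ lies between $w_i$ and $w_j$, replacing both weights by $m$ changes the left side by at most $2\varepsilon\|f_n\|\|g_n\|$. Therefore

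$$
\limsup_{n\to\infty}\Big|\int_s^b m\,\big(\varphi f_n\bar v_n-\psi u_n\bar g_n\big)\Big|\le5\varepsilon\,\|\varphi\|_\infty\sup_n\|f_n\|\|g_n\| .
$$

The same estimate holds on an interval $(a,s')$. Since $\varepsilon$ is arbitrary, (6) tends to $0$. ∎

**Proof of the theorem.** By §3, $L_j$ is self-adjoint. Hence $J_jK_j^*J_j=J_j(L_jJ_j)J_j=K_j$, so $K_j$ is self-adjoint in the Krein space.

By (H1), $J_0$ and $J_1$ are equal and constant near each endpoint. Lemma 3 with $i=j$ and $\varphi=\psi=J_j$ gives $R_jJ_j\equiv J_jR_j$. So Proposition 1 applies to each $K_j$. Thus $\rho(K_j)\ne\emptyset$, and $\sigma_{\rm ess}(K_j)$ is real and equals the set of $\lambda$ for which

$$
F_j(\lambda)=I-cR_j-\lambda J_jR_j
$$

is not Fredholm.

Now take $i=0$ and $j=1$ in Lemma 3, first with $\varphi=\psi=1$ and then with $\varphi=J_1$, $\psi=J_0$. This gives

$$
R_1U\equiv UR_0,\qquad J_1R_1U\equiv R_1J_1U\equiv UJ_0R_0. \tag{8}
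$$

Hence $F_1(\lambda)U\equiv UF_0(\lambda)$ for every $\lambda$. So $F_0(\lambda)$ and $F_1(\lambda)$ are Fredholm for the same $\lambda$, and $\sigma_{\rm ess}(K_0)=\sigma_{\rm ess}(K_1)$. ∎

## 5. Remarks

These are not needed for the theorem.

**Signs.** The particular signs in (H1) played no role. It is enough that $r_0$ has constant sign near each endpoint.

**Resolvents.** Let $\lambda\in\rho(K_0)\cap\rho(K_1)$. By Proposition 1, this includes all nonreal $\lambda$ of large modulus. Since $R_j$ and $J_j$ commute modulo compact operators,

$$
(K_j-\lambda)^{-1}=R_jF_j(\lambda)^{-1}J_j\equiv F_j(\lambda)^{-1}J_jR_j .
$$

By (8), the operator $(K_1-\lambda)^{-1}-U(K_0-\lambda)^{-1}U^{-1}$ is therefore compact.

**The half-line formula.** The proof in [1] also expresses the essential spectrum through definite operators, and we recover this as follows. Omit $j$. Let $L_-$ and $L_+$ be the realizations of $\tau$ on $(a,x_0)$ and $(x_0,b)$ with a Dirichlet condition at $x_0$. Put $\tilde L=L_-\oplus L_+$ and $\tilde J=\operatorname{sgn}(x-x_0)$.

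The resolvents of $\tilde L$ and $L$ differ by an operator of rank one. So, after enlarging $c$, we have $\tilde L+c\ge1$ and $\tilde R:=(\tilde L+c)^{-1}\equiv R$. Lemma 3 gives $JR\equiv RJ\equiv\tilde JR\equiv\tilde J\tilde R$. Applying (1) to $JL$ and to $\tilde J\tilde L=(-L_-)\oplus L_+$ yields

$$
\sigma_{\rm ess}(K)=\sigma_{\rm ess}(-L_-)\cup\sigma_{\rm ess}(L_+).
$$
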